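# Higher Twist in Electroproduction at Next-to-Leading Order: The Penguin-Free Flavor Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the two-loop anomalous dimension matrix and the one-loop Wilson coefficients of the twist-4, spin-2 operators in the chiral representations $(27,1)$, $(1,27)$ and $(8,8)$. Together they give the complete next-to-leading order twist-4 contribution to the leading moment of $F_2$ in these channels, which include the whole flavor **27**. They also give the first non-vanishing contribution of these channels to $F_L$. The correction to $F_2$ is independent of the operator subtraction scheme and amounts to 55–62% at $\alpha_s=0.3$. When projected on spin 0, our expressions reproduce known results for the weak Hamiltonian and the $V-A$ correlator.

## I. Introduction

In this paper we calculate the twist-4 part of the leading moment of $F_2$ at next-to-leading order (NLO), in the flavor channels where four-quark operators do not mix with quark-gluon operators. Twist-4 terms measure correlations between partons and control violations of quark-hadron duality. They are extracted from data at $Q^2$ of a few GeV$^2$ [2], where $\alpha_s$ is not small. The size of their radiative corrections therefore matters.

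The operator basis and tree-level coefficients were found in Refs. [3,4], and early one-loop anomalous dimensions in Refs. [4,5]. Glatzmaier, Mantry and Ramsey-Musolf [1] presented a one-loop matrix for the non-singlet spin-2 operators and studied the leading log evolution of each flavor channel. One-loop kernels for arbitrary spin are given in Refs. [6–8]. The **27** has been studied on the lattice [9,10], because it does not mix with operators of lower dimension. One-loop hard coefficients are known for gluonic operators [11] and for nuclear-enhanced twist-4 observables [12].

Beyond one loop, anomalous dimensions are known for Lorentz-scalar four-quark operators [13,14] and for three-quark operators [15,16]. The NLO coefficients of scalar four-quark condensates are also known [17,18]. To our knowledge, neither the two-loop anomalous dimensions nor the NLO coefficients of the spin-2 four-quark operators in $F_2$ have been given before.

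We derive both. We use the subtraction scheme of Kränkl and Manashov [15], and take from their work the poles of the two-loop graphs that involve two quark lines. The three-line graphs for general color and the four-quark Compton amplitude are calculated here. Our key results are Eqs. (14), (22) and (26). We also correct the off-diagonal entries of the one-loop **27** matrix of Ref. [1]. The chiral representations $(8,1)$, $(1,8)$ and $(1,1)$ contain quark-gluon operators and are not treated.

Sections II and III fix the notation and the basis. Section IV gives the two-loop renormalization, and Section V identifies the channels in which it is complete. Sections VI and VII contain the anomalous dimensions and the Wilson coefficients. These are combined in Sections VIII and IX, and we conclude in Section X. The appendices contain the loop calculations and the checks.

## II. General Formalism

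We work in massless QCD with $N$ colors in $d=4-2\epsilon$ dimensions. We write $a=\alpha_s/4\pi$ for the $\overline{\rm MS}$ coupling, $C_A=N$, $C_F=(N^2-1)/2N$ and $\beta_0=\frac{11}{3}C_A-\frac23n_f$.

Let $M_{2,L}=\int_0^1dx_B\,F_{2,L}$, with target-mass corrections removed. The spin-2 part of the forward Compton amplitude is

$$
i\int d^4x\,e^{iq\cdot x}\langle P|TJ_\mu(x)J_\nu(0)|P\rangle\Big|_{n=2}=\frac{2}{x_B^2}\,(d_{\mu\nu}M_2+e_{\mu\nu}M_L), \tag{1}
$$

$$
e_{\mu\nu}=g_{\mu\nu}-\frac{q_\mu q_\nu}{q^2},\qquad d_{\mu\nu}=-e_{\mu\nu}-\frac{q^2P^\perp_\mu P^\perp_\nu}{(P\cdot q)^2},\qquad P^\perp_\mu=e_{\mu\nu}P^\nu .
$$

Operators are contracted with a light-like vector $\Delta$. Their reduced matrix elements and anomalous dimensions are defined by

$$
\langle P|O|P\rangle=\mathcal A[O]\,(\Delta\cdot P)^2,\qquad \mu\frac{dO_i}{d\mu}=-\big(a\gamma^{(0)}+a^2\gamma^{(1)}+\dots\big)_{ij}O_j . \tag{2}
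$$

## III. Operator Basis

Let $\mathsf Q$ be the quark charge matrix, and define $j_h=\bar\psi_h\slashed\Delta\mathsf Q\psi_h$ and $j^a_h=\bar\psi_h\slashed\Delta\mathsf Qt^a\psi_h$ for $h=R,L$. The four-quark operators, numbered as in Ref. [1] but without factors of $g$, are

$$
\begin{aligned}
Q_1&=j_Rj_R,&Q_3&=j_Rj_L,&Q_5&=j_Lj_L,\\
Q_2&=j_R^aj_R^a,&Q_4&=j_R^aj_L^a,&Q_6&=j_L^aj_L^a .
\end{aligned} \tag{3}
$$

Two combinations will appear in the operator product expansion:

$$
\begin{aligned}
A&=Q_2-2Q_4+Q_6,\\
V&=\frac{2C_F}{N}(Q_1+2Q_3+Q_5)+\frac{N^2-4}{N}(Q_2+2Q_4+Q_6).
\end{aligned} \tag{4}
$$

Here $A$ is a product of axial currents with color structure $t^a\otimes t^a$, and $V$ is a product of vector currents with color structure $\{t^a,t^b\}\otimes\{t^a,t^b\}$. At tree level the graphs with one photon on each quark line give $M_2=g^2\mathcal A[A]/2Q^2$ and $M_L=0$ [3,4].

## IV. Renormalization of Twist-4 Operators

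In the scheme of Ref. [15], a product of quark fields is renormalized with open spinor indices. Each graph is expanded in antisymmetrized products $\gamma_{\mu_1\dots\mu_n}$, and the poles of the coefficients are subtracted in $\overline{\rm MS}$. Spin and chirality projections are applied afterwards, in four dimensions. Evanescent operators then vanish and the Fierz identities hold.

We replace each $\bar\psi$ by the charge-conjugate field, with color generator $T^a=-(t^a)^T$. The operator becomes a color-singlet product $\psi_1\otimes\psi_2\otimes\psi_3\otimes\psi_4$. For a pair of fields we define

$$
x_{ij}=T_i^aT_j^a,\qquad \Gamma_{ij}=(\gamma_{\mu\nu})_i(\gamma_{\mu\nu})_j,\qquad \Gamma^{(4)}_{ij}=(\gamma_{\mu\nu\rho\sigma})_i(\gamma_{\mu\nu\rho\sigma})_j .
$$

Color conservation gives $\sum_{i<j}x_{ij}=-2C_F$, and the Clifford algebra gives

$$
\Gamma^2=\Gamma^{(4)}+4(d-2)\Gamma+2d(d-1). \tag{5}
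$$

In four dimensions

$$
(\Gamma,\Gamma^{(4)})=\begin{cases}(12,\,24)&\text{equal chirality, spin 0},\\(-4,\,24)&\text{equal chirality, spin 1},\\(0,\,-24)&\text{opposite chirality}.\end{cases} \tag{6}
$$

In this section we keep the graphs in which every quark line leaving the operator ends on an external leg. Let $1+aZ_1+a^2Z_2$ be their counterterm in Feynman gauge. Then

$$
Z_1=\frac1{4\epsilon}\sum_{i<j}x_{ij}(\Gamma_{ij}+4),\qquad \gamma^{(0)}=\frac12\sum_{i<j}x_{ij}\Gamma_{ij}, \tag{7}
$$

$$
\gamma^{(1)}=\lim_{\epsilon\to0}\big[4\epsilon Z_2-2\epsilon Z_1^2+2\beta_0Z_1\big]+4C_F\Big(\frac{17}2C_A-\frac32C_F-n_f\Big). \tag{8}
$$

The last term comes from the renormalization of the four fields. Graphs with one gluon on each of two disjoint pairs factorize and cancel in Eq. (8).

### A. Graphs with two quark lines

Equation (29) of Ref. [15] lists these counterterms separately for six classes of graphs, at $x=-2/3$ and $N=3$. Each class has a single non-zero color factor, apart from the gluon self-energy, whose two terms are listed separately. Dividing by these factors gives the result for any color state of the pair.

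| Class | Color factor | Coefficient of $1/\epsilon$ in $Z_2$ |
|---|---|---|
| quark self-energy | $xC_F$ | $\Gamma/8$ |
| gluon self-energy | $x$ | $(17C_A-2n_f)\Gamma/144$ |
| abelian vertex | $x(C_F-C_A/2)$ | $-5\Gamma/8$ |
| non-abelian vertex | $xC_A$ | $(8-\Gamma)/16$ |
| crossed ladder | $x(x+C_A/2)$ | $-(\Gamma^{(4)}-4\Gamma-8)/16$ |
| ladder | $x^2$ | $-(\Gamma^{(4)}+48\Gamma+160)/64$ |

Each entry enters Eq. (8) with a factor 4. By Eq. (5), the term $-2\epsilon Z_1^2$ leaves the finite remainder $x^2(\Gamma+7/2)$. By color conservation, the field term equals $x(3C_F-17C_A+2n_f)$ per pair. The total for one pair is

$$
f=-x^2\Big(\frac{5}{16}\Gamma^{(4)}+\Gamma+\frac92\Big)+x\Big[C_F(3-2\Gamma)+C_A\Big(\frac{71}{36}\Gamma-\frac18\Gamma^{(4)}-14\Big)+n_f\Big(2-\frac{\Gamma}{18}\Big)\Big]. \tag{9}
$$

### B. Graphs with three quark lines

In a baryon all $x_{ij}$ are equal, and Ref. [15] gives only the sum of these graphs. Here the $x_{ij}$ do not commute, so the individual graphs are needed. Suppose line $i$ exchanges a gluon with line $j$ and, farther from the operator, another with line $k$. Appendix A gives

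$$
Z_2^{i;jk}=x_{ij}x_{ik}\left\{\frac{(\Gamma_{ij}+4)(\Gamma_{ik}+4)}{32\epsilon^2}-\frac{\Gamma_{ij}\Gamma_{ik}+4(\Gamma_{ij}-\Gamma_{ik}+\Gamma_{jk}+Y_{ijk})}{64\epsilon}\right\}, \tag{10}
$$

where $Y_{ijk}=(\gamma_{\mu\nu})_i(\gamma_{\alpha\mu})_j(\gamma_{\alpha\nu})_k$. The expansion of $\Gamma_{ij}\Gamma_{ik}$ in antisymmetrized products does not involve $d$, so the double pole cancels exactly in Eq. (8).

After charge conjugation our operators contain two fields of each chirality. This simplifies the result in three ways.

1. One of the pairs $(ij)$, $(ik)$ has opposite chiralities, so $\Gamma_{ij}\Gamma_{ik}=0$. Also $Y_{ijk}=0$, since self-dual and anti-self-dual Lorentz generators commute and are orthogonal.
2. The terms $\Gamma_{ij}-\Gamma_{ik}$ sum to zero. They multiply $[x_{ij},x_{ik}]=if^{abc}T_i^aT_j^bT_k^c$, which is cyclically symmetric, and their own cyclic sum vanishes.
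3. The graph joining three lines by a three-gluon vertex drops out. Its color factor is totally antisymmetric in the lines, so its Dirac structure must be too. With two Dirac matrices per line, the available structures are $1$, the three $\Gamma$'s and $Y$. Only $Y$ has a totally antisymmetric part.

We conclude that

$$
\gamma^{(1)}=\sum_{i<j}f_{ij}-\frac14\sum_{i,j,k\ {\rm distinct}}x_{ij}\,x_{ik}\,\Gamma_{jk}. \tag{11}
$$

## V. Flavor Structure

Under ${\rm SU}(3)_L\times{\rm SU}(3)_R$, the operators $Q_{3,4}$ transform as $(8,8)$. The operators $Q_{5,6}$ contain $(27,1)+(8,1)+(1,1)$, and $Q_{1,2}$ contain the mirror representations. We call $(27,1)$, $(1,27)$ and $(8,8)$ the penguin-free channels. They contain the entire **27** of the vector flavor group, as well as the octet and singlet parts of $Q_{3,4}$. From now on all operators and moments are projected on these channels.

Every graph omitted in Section IV has a quark line that begins and ends on the operator. This line carries a unit flavor matrix and an odd number of Dirac matrices, and the same is true in its counterterms. It gives zero between $\bar\psi_R$ and $\psi_L$ by chirality. Between $\bar\psi_h$ and $\psi_h$ it gives a flavor trace, which vanishes in the penguin-free channels. Equation (11) is therefore their complete two-loop anomalous dimension.

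A similar argument applies to the Compton amplitude. An open quark line without a photon is a chiral singlet, so only graphs with one photon on each of two open lines contribute.

In the $(27,1)$ the two quark fields are symmetric in spin and flavor, and hence antisymmetric in color. For $N=3$ this gives

$$
Q_2=-\tfrac23Q_1,\qquad Q_6=-\tfrac23Q_5 . \tag{12}
$$

Each flavor component of the **27** thus has three independent parity-even operators.

## VI. Structure of the Anomalous Dimension Matrix

Label the fields so that $(12)$ and $(34)$ are the pairs of equal chirality, while $(13)$ and $(24)$ form the currents. Color conservation gives

$$
x_{12}=x_{34}\equiv s,\qquad x_{13}=x_{24}\equiv t,\qquad x_{14}=x_{23}\equiv u,\qquad s+t+u=-C_F .
$$

In the color basis $(1\otimes1,\ t^a\otimes t^a)$,

$$
t=\begin{pmatrix}-C_F&0\\0&\frac1{2N}\end{pmatrix},\qquad X_{qq}=\begin{pmatrix}0&1\\\frac{C_F}{2N}&-\frac1N\end{pmatrix},\qquad X_{q\bar q}=-C_F-t-X_{qq}. \tag{13}
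$$

For $Q_{1,2}$ and $Q_{5,6}$ we have $(s,u)=(X_{qq},X_{q\bar q})$. For $Q_{3,4}$ the two are interchanged.

Lorentz spin 2 requires both equal-chirality pairs to have spin 1. By Eqs. (6) and (9), each of them contributes

$$
-8s^2+\Big(11C_F-\frac{224}9C_A+\frac{20}9n_f\Big)s .
$$

Each of the other four pairs contributes $3x^2+3(C_F-\beta_0)x$, with $x=t$ or $u$. The three-line term in Eq. (11) equals $4\{t,u\}$. Using $6(t^2+u^2)+4\{t,u\}=5(s+C_F)^2+(t-u)^2$, we find

$$
\boxed{\begin{aligned}\gamma^{(0)}&=-4s,\\ \gamma^{(1)}&=-11s^2+\Big(26C_F-\frac{250}9C_A+\frac49n_f\Big)s+(t-u)^2-C_F^2+6\beta_0C_F .\end{aligned}} \tag{14}
$$

For $N=3$, the blocks $(Q_1,Q_2)$ and $(Q_5,Q_6)$ are

$$
\gamma^{(0)}=\begin{pmatrix}0&-4\\-\frac89&\frac43\end{pmatrix},\qquad
\gamma^{(1)}=\begin{pmatrix}\frac{772}9-\frac{16}3n_f&-45+\frac49n_f\\[2pt]-10+\frac8{81}n_f&\frac{907}9-\frac{148}{27}n_f\end{pmatrix}, \tag{15}
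$$

and the block $(Q_3,Q_4)$ is

$$
\gamma^{(0)}=\begin{pmatrix}0&4\\\frac89&\frac{14}3\end{pmatrix},\qquad
\gamma^{(1)}=\begin{pmatrix}\frac{772}9-\frac{16}3n_f&\frac{110}3-\frac49n_f\\[2pt]\frac{220}{27}-\frac8{81}n_f&\frac{2269}{18}-\frac{158}{27}n_f\end{pmatrix}. \tag{16}
$$

At one loop $\gamma^{(0)}A=C_AA-V$, which agrees with the logarithms in Eq. (21) of Ref. [10].

Reference [1] includes $g^2$ in the operators and uses units of $g^2/4\pi^2$, so its **27** matrix should equal $\beta_0/2+\gamma^{(0)}/4$. The diagonal entries agree if $n_f=0$. Each non-zero off-diagonal entry printed there exceeds ours by $41/6$. Equation (12) decides between the two results, since it requires $(\frac23,1)$ to be a left eigenvector of the first block. Both matrices in Eq. (15) have this property, whereas the printed block maps this vector to $(\frac{185}{18},\frac{175}{18})$.

## VII. Wilson Coefficients for $n=2$

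At zero quark momenta, loop corrections to the operator matrix elements are scaleless. The bare coefficient is then the amplitude itself [19]. We use Euclidean rules (Appendix D) and set $q^2=\mu^2=1$. The tree amplitude is

$$
T^{(0)}=-4g^2\,(t^a\otimes t^a)\,E_{\alpha\mu}\otimes E_{\alpha\nu},\qquad E_{\alpha\mu}=\tfrac12(\gamma_\alpha\slashed q\gamma_\mu-\gamma_\mu\slashed q\gamma_\alpha).
$$

Renormalization of the coupling and of the operator adds

$$
-aT^{(0)}\Big[\frac{\beta_0}\epsilon+\frac1{4\epsilon}\sum_{i<j}x_{ij}\Gamma_{ij}\Big]. \tag{17}
$$

For the two pairs lying on a single quark line, $x=C_A/2-C_F$, and $\Gamma$ acts on $E$ as $(d-6)^2-d=10\epsilon+O(\epsilon^2)$. Together they give $5(C_F-C_A/2)\,aT^{(0)}$.

For the other four pairs we write $\Gamma=(\Gamma+4)-4$. The terms with $\Gamma+4$ will be combined with two-gluon exchange. The rest gives $-(C_A/\epsilon)\,aT^{(0)}$.

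### A. One-gluon exchange

The one-loop correction to each quark line (Appendix B) and the standard gluon self-energy multiply $aT^{(0)}$ by

$$
v=-7C_F+C_A\Big(\frac3{2\epsilon}+\frac92\Big),\qquad \Pi=C_A\Big(\frac5{3\epsilon}+\frac{31}9\Big)-n_f\Big(\frac2{3\epsilon}+\frac{10}9\Big).
$$

With the counterterms just listed, the poles cancel:

$$
2v+\Pi-\frac{\beta_0+C_A}{\epsilon}+5\Big(C_F-\frac{C_A}2\Big)=\frac{179}{18}C_A-9C_F-\frac{10}9n_f . \tag{18}
$$

### B. Two-gluon exchange

Let the gluons carry momenta $k$ and $r=q-k$, with $K=k^2$ and $R=r^2$. One quark line gives $g^2(t^at^bH+t^bt^a\tilde H)$, where the tilde reverses the order of the Dirac matrices and

$$
H_{\alpha\beta}=\frac{\gamma_\alpha\slashed k\gamma_\beta\slashed q\gamma_\mu}{K}-\frac{\gamma_\alpha\slashed k\gamma_\mu\slashed r\gamma_\beta}{KR}+\frac{\gamma_\mu\slashed q\gamma_\alpha\slashed r\gamma_\beta}{R}. \tag{19}
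$$

This vanishes on contraction with $q_\mu$. The sum of all two-gluon graphs is

$$
g^2a\int_k\frac{(t^at^b\otimes t^at^b)\,H\otimes H+(t^at^b\otimes t^bt^a)\,H\otimes\tilde H}{KR}.
$$

Let $I_\parallel$ and $I_\times$ be the subtracted spin-2 parts of the two integrals for currents of equal chirality, normalized so that $E\otimes E\to d_{\mu\nu}$. Appendix B gives

$$
I_\parallel=20\,d_{\mu\nu},\qquad I_\times=-14\,d_{\mu\nu}-24\,e_{\mu\nu}. \tag{20}
$$

For currents of opposite chirality the two integrals are interchanged and $E\otimes E$ changes sign. The two color factors equal $\frac14\big(\{t^a,t^b\}\otimes\{t^a,t^b\}\mp C_A\,t^a\otimes t^a\big)$. Relative to the tree term $A\,d_{\mu\nu}$, the contribution is therefore

$$
-\frac a{16}\Big[(I_\times+I_\parallel)\,V+C_A(I_\times-I_\parallel)\,A\Big]. \tag{21}
$$

### C. Result

We add Eqs. (18) and (21) and restore $L=\ln(\mu^2/Q^2)$, which accompanies each pole of the bare graphs:

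$$
\boxed{\begin{aligned}
M_2&=\frac{g^2(\mu)}{2Q^2}\Big\{\Big[1+a\Big(\frac{869}{72}C_A-9C_F-\frac{10}9n_f+\big(\beta_0+\tfrac12C_A\big)L\Big)\Big]\mathcal A[A]-a\Big(\frac38+\frac L2\Big)\mathcal A[V]\Big\},\\
M_L&=\frac{g^2(\mu)}{2Q^2}\,\frac{3a}2\,\big(C_A\,\mathcal A[A]+\mathcal A[V]\big).
\end{aligned}} \tag{22}
$$

Since $\gamma^{(0)}A=C_AA-V$, the moment $M_2$ is independent of $\mu$ to this order.

## VIII. Next-to-Leading Log RG Evolution

We now take $N=n_f=3$, so that $\beta_0=9$ and $\beta_1=64$. The parity-even eigenoperators of $\gamma^{(0)}$ are

$$
O_1=Q_2+Q_6,\qquad O_2=-\tfrac{16}9\big(Q_4+\tfrac16Q_3\big),\qquad O_3=-\tfrac29\big(Q_4-\tfrac43Q_3\big).
$$

They satisfy $A=O_1+O_2+O_3$ and $V=\frac13O_1-\frac73O_2+\frac{11}3O_3$. In this basis

$$
\gamma^{(0)}={\rm diag}\Big(\frac83,\frac{16}3,-\frac23\Big),\qquad
\gamma^{(1)}=\begin{pmatrix}\frac{890}9&0&0\\[2pt]0&\frac{344}3&-\frac{20}9\\[2pt]0&-\frac5{18}&\frac{1145}{18}\end{pmatrix}. \tag{23}
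$$

At $\mu=Q$, Eq. (22) gives $O_i$ the coefficient $1+ac_i$ in $M_2$, with $c=(\frac{83}4,\frac{87}4,\frac{39}2)$.

Define $\delta_i=\gamma^{(0)}_{ii}/2\beta_0$. The solution of Eq. (2) is

$$
\mathcal A[O_i(\mu)]=\sum_j(1+aJ)_{ij}\,a^{\delta_j}\hat{\mathcal A}_j,\qquad
J_{ij}=\frac{\big(\beta_0\gamma^{(1)}-\beta_1\gamma^{(0)}\big)_{ij}}{2\beta_0^2\,(1+\delta_j-\delta_i)}, \tag{24}
$$

where the $\hat{\mathcal A}_j$ do not depend on the scale. The non-zero entries of $J$ are

$$
J_{11}=\frac{1079}{243},\quad J_{22}=\frac{1036}{243},\quad J_{33}=\frac{3691}{972},\quad J_{23}=-\frac5{27},\quad J_{32}=-\frac5{432}. \tag{25}
$$

## IX. Leading Moment Analysis

We insert Eq. (24) in Eq. (22) and define $b_j=c_j+\sum_iJ_{ij}$. With $a=\alpha_s(Q)/4\pi$,

$$
\boxed{M_2=\frac{8\pi^2}{Q^2}\sum_{j=1}^3a^{1+\delta_j}\big[1+b_ja+O(a^2)\big]\hat{\mathcal A}_j,\qquad
M_L=\frac{8\pi^2}{Q^2}\sum_{j=1}^3a^{2+\delta_j}\big[\ell_j+O(a)\big]\hat{\mathcal A}_j .} \tag{26}
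$$

| $j$ | $\delta_j$ | $b_j$ | $\ell_j$ |
|---|---|---|---|
| 1 | $4/27$ | $24485/972\approx25.19$ | $5$ |
| 2 | $8/27$ | $101095/3888\approx26.00$ | $1$ |
| 3 | $-1/27$ | $22465/972\approx23.11$ | $10$ |

A change of operator scheme $O\to(1+a\rho)O$ shifts $J$ by $\rho$ and $c_j$ by $-\sum_i\rho_{ij}$. It leaves $\hat{\mathcal A}_j$ and every entry of the table unchanged.

At $\alpha_s=0.30$, the factors $1+b_ja$ are $1.60$, $1.62$ and $1.55$. The correction also changes the $Q^2$ dependence. Suppose $Q$ is lowered so that $\alpha_s$ rises from $0.30$ to $0.45$. The one-loop factors $a^{\delta_j}$ then change by $+6\%$, $+13\%$ and $-1.5\%$, while the new factors change by $+19\%$, $+19\%$ and $+18\%$. In this range the NLO term has a larger effect than the one-loop operator anomalous dimensions. Its size also suggests that higher orders remain important near $Q^2=1$ GeV$^2$.

## X. Conclusions and Outlook

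We have extended the twist-4 analysis of the leading moment to NLO in the penguin-free channels. The main findings are as follows.

- The two-loop anomalous dimension matrix has the closed form (14) for any $N$ and $n_f$.
- In each flavor component, $M_2$ depends on at most three scale-invariant matrix elements. Each receives a large positive correction.
- These channels first contribute to $F_L$ at order $\alpha_s^2/Q^2$, through the same matrix elements.

The three **27** matrix elements are accessible on the lattice [9,10]. Their use in Eq. (22) requires one-loop matching to the scheme of Section IV. An NLO prediction for the full proton–neutron difference also needs the $(8,1)+(1,8)$ sector, including the two-loop renormalization of quark-gluon operators. That calculation and the extension to higher moments remain open.

## Appendix A: The Three-Line Graph

Take $(i,j,k)=(1,2,3)$. We set the external momenta to zero and regulate the infrared by restricting the outer gluon momentum to $l^2>\mu^2=1$. The graph is

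$$
a^2x_{12}x_{13}\int_l\int_k\frac{(\slashed k+\slashed l)\gamma_\mu\slashed l\gamma_\nu\otimes\slashed k\gamma_\mu\otimes\slashed l\gamma_\nu}{(k+l)^2\,(k^2)^2\,(l^2)^3}.
$$

Its only divergent subgraph is the $k$ loop, which is given by Eq. (D3). The remaining radial integrals are $\int_l(l^2)^{-2-n\epsilon}=c/[(n+1)\epsilon]$, with $c=1+\epsilon+O(\epsilon^2)$. Adding the counterterm graph with the same cutoff gives

$$
a^2x_{12}x_{13}\,c\left\{\Big[\frac{1+2\epsilon}{8\epsilon^2}(\Gamma_{12}+d)-\frac{\Gamma_{12}+4}{4\epsilon^2}\Big]\frac{\Gamma_{13}+d}{d}-\frac W{4\epsilon}\right\}+O(\epsilon^0).
$$

Here $W$ comes from the $(d-4)$ term of Eq. (D3). It is an average over unit vectors $l$, which we evaluate with $\slashed l\gamma_\mu\slashed l=2l_\mu\slashed l-\gamma_\mu$:

$$
W=\big\langle\slashed l\gamma_\mu\slashed l\gamma_\nu\otimes\slashed l\gamma_\mu\otimes\slashed l\gamma_\nu\big\rangle=1+\tfrac14\big(\Gamma_{12}+\Gamma_{13}-\Gamma_{23}-Y_{123}\big).
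$$

Expanding in $\epsilon$ and reversing the sign of the poles gives Eq. (10). At $x_{ij}=-2/3$, its sum over permutations reproduces $Z^{(2g)}$ in Eq. (29) of Ref. [15].

## Appendix B: Wilson Coefficients

### 1. Corrections to one quark line

Charge conjugation makes the photon-gluon-quark amplitude at zero quark momenta odd under reversal of the Dirac string. It is therefore proportional to $E_{\alpha\mu}$. We may choose the directions $\alpha$, $\mu$ and $q$ mutually orthogonal, so that $E=\gamma_\alpha\slashed q\gamma_\mu$.

Let $\kappa=k_\perp^2/(d-1)$, where $k_\perp$ is orthogonal to $q$. With the integrals of Appendix D, each ordering of the photon and the gluon receives the following relative corrections.

| Graph | Color | Integral | Value |
|---|---|---|---|
| self-energy | $C_F$ | $\frac12(2-d)G$ | $-\frac1\epsilon-1$ |
| photon vertex | $C_F$ | $\frac12(d-2)(d-3)G$ | $\frac1\epsilon-1$ |
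| abelian gluon vertex | $C_F-\frac{C_A}2$ | $\frac12(d-2)(d-3)G$ | $\frac1\epsilon-1$ |
| abelian box | $C_F-\frac{C_A}2$ | $(6-d)\int_k\frac{K\,q\cdot r-2(d-3)\kappa}{K^3R}$ | $-\frac1\epsilon-4$ |
| non-abelian vertex | $\frac{C_A}2$ | $\int_k\frac{2K-q\cdot k+2(d-2)\kappa}{K^2R}$ | $\frac3\epsilon+4$ |

In the normalization where the tree amplitude is $2E$, the graphs with a three-gluon vertex sum to

$$
\frac{C_A}2\int_k\frac{H_{\beta\gamma}}{KR}\big[\delta_{\alpha\beta}(q+k)_\gamma-2\delta_{\beta\gamma}k_\alpha-\delta_{\alpha\gamma}(q+r)_\beta\big].
$$

The first and third terms of Eq. (19) give the last row of the table. The middle term is the non-abelian box. It is proportional to

$$
\int_k\frac{4(q\cdot k)(q\cdot r)+6(4-d)\kappa-R\,q\cdot k-K\,q\cdot r}{K^2R^2}=2+0-1-1+O(\epsilon),
$$

and vanishes. The sum of the table is $v$.

### 2. Subtraction of the two-gluon graphs

These graphs are ultraviolet finite. As $k\to0$, $H\to2\gamma_\alpha\slashed kE_{\beta\mu}/K$. The angular averages of the two integrands then tend to

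$$
\pm\frac4{K^2}\Big(1+\frac\Gamma d\Big)E\otimes E,
$$

where $\Gamma$ acts on the two legs joined by the soft gluon. The region $r\to0$ is analogous. A small ball around either point supplies a factor $-1/\epsilon$. The remaining counterterms of Eq. (17) add $\pm(4/\epsilon)(1+\Gamma/4)\,E\otimes E$ for each ball. The poles thus cancel with open spinor indices.

Outside the balls the Dirac algebra can be done in four dimensions. Let $F$ be the scalar integrand obtained in this way for a given projection, and let $\tau$ be the same projection of $E\otimes E$. Let $\sigma(d)/K^2$ be the $d$-dimensional angular average of the leading term of $F$ at $k\to0$.

We integrate $F$ in $d$ dimensions and replace its contribution from the two balls by the true one. Since $1/d-1/4=\epsilon/8+O(\epsilon^2)$, the subtracted integral is

$$
I=\lim_{\epsilon\to0}\Big[\int_kF+\frac{2\sigma(d)}\epsilon\Big]-\Gamma\,\tau . \tag{B1}
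$$

For spin 2, $\Gamma=-4$ in $I_\parallel$ and $\Gamma=0$ in $I_\times$.

### 3. Spin-2 projection

Write $\slashed\Delta=|\lambda\rangle[\lambda|+|\lambda]\langle\lambda|$ and normalize $2\Delta\cdot q=1$. Placing both lines between $\langle\lambda|$ and $|\lambda]$ selects spin 2, and turns $E\otimes E$ into $d_{\mu\nu}$ with $P\to\Delta$.

Both integrals are symmetric and transverse in $\mu,\nu$, so two contractions determine them. Contraction with $\Delta_\mu\Delta_\nu$ sends $(d_{\mu\nu},e_{\mu\nu})$ to $(0,-\frac14)$, and the trace sends them to $(-2,3)$.

We use the Fierz identity $\langle\lambda|\gamma_\alpha|\chi]\,\gamma_\alpha=2\big(|\chi]\langle\lambda|+|\lambda\rangle[\chi|\big)$ and define

$$
\xi=2\Delta\cdot k,\qquad\eta=2\Delta\cdot r,\qquad\zeta=\langle\lambda|\slashed k\slashed r|\lambda\rangle[\lambda|\slashed r\slashed k|\lambda]=\xi\eta-K\eta-R\xi .
$$

Let $h_1,h_2,h_3$ be the three numerators of Eq. (19) between these spinors.

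*Contraction with $\Delta_\mu\Delta_\nu$.* Only $h_2$ survives, with $h_2h_2=0$ and $h_2\tilde h_2=4\xi^2\eta^2$. Here $\sigma=\tau=0$, so

$$
I_\parallel^{\Delta\Delta}=0,\qquad I_\times^{\Delta\Delta}=4\int_k\frac{\xi^2\eta^2}{K^3R^3}=6. \tag{B2}
$$

*Trace.* The non-zero products are

$$
\begin{gathered}
h_1h_3=16\,k\cdot r,\qquad h_1\tilde h_1=h_2\tilde h_2=h_3\tilde h_3=-8\zeta,\\
h_1\tilde h_2=h_2\tilde h_1=16\,\xi^2\,q\cdot r,\qquad h_2\tilde h_3=h_3\tilde h_2=16\,\eta^2\,q\cdot k .
\end{gathered}
$$

Hence

$$
F_\parallel=\frac{32\,k\cdot r}{K^2R^2},\qquad
F_\times=-8\zeta\Big(\frac1{K^3R}+\frac1{KR^3}+\frac1{K^3R^3}\Big)-\frac{32\,\xi^2\,q\cdot r}{K^3R^2}-\frac{32\,\eta^2\,q\cdot k}{K^2R^3}.
$$

Using $2k\cdot r=1-K-R$ and $2q\cdot r=1+R-K$, Eq. (D1) gives, up to $O(\epsilon)$,

$$
\int_k\frac{k\cdot r}{K^2R^2}=-1,\quad\int_k\frac\zeta{K^3R}=\frac1{2\epsilon},\quad\int_k\frac\zeta{K^3R^3}=\frac1\epsilon+\frac12,\quad\int_k\frac{\xi^2\,q\cdot r}{K^3R^2}=\frac12 .
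$$

Thus $\int_kF_\parallel=-32$ and $\int_kF_\times=-16/\epsilon-36$.

At small $k$, $\zeta\to2\xi\,q\cdot k-\xi^2-K$, whose average is $(2/d-1)K$. Therefore $\sigma_\times=16(d-2)/d$, while $\sigma_\parallel=0$. With $\tau=-2$, Eq. (B1) gives

$$
I_\parallel^{\rm tr}=-40,\qquad I_\times^{\rm tr}=-44. \tag{B3}
$$

Equations (B2) and (B3) are equivalent to Eq. (20).

## Appendix C: Checks

Suppose another scheme assigns to $\Gamma_{ij}$ its four-dimensional value plus $\epsilon\,\Gamma'_{ij}$, up to evanescent operators. By Eq. (7), our operators are related to its operators by $O=(1+a\rho)O'$, where

$$
\rho=\frac14\sum_{i<j}x_{ij}\Gamma'_{ij},\qquad\gamma'^{(1)}=\gamma^{(1)}-[\rho,\gamma^{(0)}]-2\beta_0\rho . \tag{C1}
$$

**Quark bilinears.** For a current of rank $n$, $\Gamma=(d-2n)^2-d$. This gives $2\rho=(7,3,-1)\,C_F$ for $n=0,1,2$. Equation (9) at $x=-C_F$ then yields

$$
-3C_F^2-\tfrac{97}3C_FC_A+\tfrac{10}3C_Fn_f,\qquad0,\qquad-19C_F^2+\tfrac{257}9C_FC_A-\tfrac{26}9C_Fn_f .
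$$

These are the known two-loop scalar, vector and tensor anomalous dimensions [20].

**Spin-0 anomalous dimensions.** With $\Gamma_{12}=\Gamma_{34}=12$, Eq. (11) becomes

$$
\gamma^{(1)}=-51s^2+\big(\tfrac{40}3C_A-54C_F+\tfrac83n_f\big)s+9(t-u)^2-9C_F^2+6\beta_0(s+C_F).
$$

In the NDR scheme of Refs. [13,14], the values of $\Gamma'$ for the pairs $(s,t,u)$ are $(-2,-6,-6)$ for equal chiralities and $(-14,-6,6)$ for opposite chiralities.

In the first case, with $s=(N-1)/2N$, Eq. (C1) gives

$$
\gamma'^{(1)}=\frac{N-1}{2N}\Big(-21+\frac{57}N-\frac{19}3N+\frac43n_f\Big),
$$

which is Eq. (2.21) of Ref. [14]. In the second case, for $N=3$,

$$
\gamma'^{(1)}=\begin{pmatrix}-\frac{28}3&-198+\frac{44}3n_f\\[2pt]-92+\frac{88}{27}n_f&-\frac{1145}6+\frac{46}9n_f\end{pmatrix}.
$$

This is Eq. (3.5) of Ref. [14] in the color basis of Eq. (13). These comparisons test the three-line term with non-commuting color matrices.

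**Spin-0 Wilson coefficient.** Replace $\langle\lambda|\cdots|\lambda]$ on each line by a chiral trace with $\gamma_\omega$, sum over $\omega$, and contract $\mu$ with $\nu$. Then $\tau=24$ and

$$
F_\parallel=\frac{192(1+K+R)}{K^2R^2},\qquad
F_\times=\frac{64}{KR}\Big[\frac{(q\cdot k)^2}{K^2}+\frac{(q\cdot r)^2}{R^2}+\frac{(k\cdot r)^2}{K^2R^2}-\frac{2(1-k\cdot r)}{KR}\Big].
$$

Equation (B1), with $\Gamma=12$ in the parallel term, gives $I_\parallel=-28\tau$ and $I_\times=6\tau$.

Let $S_{3,4}$ be the scalar analogues of $Q_{3,4}$. For $N=n_f=3$, Eqs. (18) and (21) give the combination $S_4+a\big(\frac{35}6S_4-\frac{11}9S_3\big)$. Since $\rho S_4=\frac{20}3S_4+\frac{20}9S_3$, the NDR result is

$$
S_4+a\big(\tfrac{25}2S_4+S_3\big).
$$

In the normalization of Ref. [18] this means $A_8=25/4$ and $A_1=2$, exactly the values in its Table I. This tests both Eq. (18) and the subtraction (B1).

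**A third spin-2 projection.** Replace $\gamma_\mu$ by $|\lambda\rangle\langle\lambda|\slashed q$ and $\gamma_\nu$ by $\slashed q|\lambda][\lambda|$. This sends $(d_{\mu\nu},e_{\mu\nu})$ to $(\frac12,-\frac12)$ and gives

$$
F_\parallel=-\frac{8\,k\cdot r}{K^2R^2},\qquad F_\times=4\Big[\frac\zeta{K^3R}+\frac{2\xi^2(\xi+R-K)}{K^3R^2}+\frac{\xi^2\zeta}{K^3R^3}\Big].
$$

The integrals are $8$ and $4/\epsilon+3$, and $\sigma_\times=-4(d-2)/d$. Equation (B1) gives $I_\parallel=10$ and $I_\times=5$, as Eq. (20) requires.

## Appendix D: Conventions and Feynman Rules

We use $\{\gamma_\mu,\gamma_\nu\}=2\delta_{\mu\nu}$ and $\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$. The quark propagator is $-i\slashed k/k^2$, the gluon propagator is $\delta_{\mu\nu}/k^2$, and the quark-gluon vertex is $-ig\gamma_\mu T^a$. For incoming momenta the three-gluon vertex is $-igf^{abc}[\delta_{\alpha\beta}(p_1-p_2)_\gamma+{\rm cyclic}]$.

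The measure is $\int_k=e^{\epsilon\gamma_E}\int d^dk/\pi^{d/2}$. In the following formulas $\Gamma$ denotes Euler's function. For $q^2=2\Delta\cdot q=1$, Feynman parameters give

$$
\int_k\frac{\xi^m\eta^n}{K^iR^j}=e^{\epsilon\gamma_E}\,\frac{\Gamma(i+j-\frac d2)\,\Gamma(\frac d2-i+m)\,\Gamma(\frac d2-j+n)}{\Gamma(i)\,\Gamma(j)\,\Gamma(d-i-j+m+n)}, \tag{D1}
$$

$$
\int_k\frac\kappa{K^iR^j}=e^{\epsilon\gamma_E}\,\frac{\Gamma(i+j-1-\frac d2)\,\Gamma(\frac d2+1-i)\,\Gamma(\frac d2+1-j)}{2\,\Gamma(i)\,\Gamma(j)\,\Gamma(d+2-i-j)}. \tag{D2}
$$

With $G=\int_k(KR)^{-1}=1/\epsilon+2+O(\epsilon)$, we also have

$$
\int_k\frac{(k+l)_\alpha k_\beta}{(k+l)^2(k^2)^2}=\frac{G}{4\,(l^2)^\epsilon}\Big[\delta_{\alpha\beta}+(d-4)\frac{l_\alpha l_\beta}{l^2}\Big]. \tag{D3}
$$

## References

1. M. J. Glatzmaier, S. Mantry and M. J. Ramsey-Musolf, arXiv:1208.2998.
2. M. Osipenko et al. (CLAS), Phys. Rev. D 67, 092001 (2003). For a review see W. Melnitchouk, arXiv:2609.19620.
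3. R. L. Jaffe and M. Soldate, Phys. Lett. B 105, 467 (1981); Phys. Rev. D 26, 49 (1982).
4. E. V. Shuryak and A. I. Vainshtein, Nucl. Phys. B 199, 451 (1982).
5. S. Gottlieb, Nucl. Phys. B 139, 125 (1978); M. Okawa, Nucl. Phys. B 172, 481 (1980).
6. A. P. Bukhvostov, G. V. Frolov, L. N. Lipatov and E. A. Kuraev, Nucl. Phys. B 258, 601 (1985).
7. V. M. Braun, A. N. Manashov and J. Rohrwild, arXiv:0908.1684.
8. Y. Ji and A. V. Belitsky, Nucl. Phys. B 894, 161 (2015).
9. S. Capitani et al., Nucl. Phys. B 570, 393 (2000).
10. M. Göckeler et al., arXiv:hep-lat/0103038.
11. H. Kim, P. Gubler and S. H. Lee, arXiv:1703.04848.
12. Z.-B. Kang, E. Wang, X.-N. Wang and H. Xing, arXiv:1310.6759; O. Elgedawy, Z.-B. Kang and H. Xing, arXiv:2611.23394.
13. A. J. Buras and P. H. Weisz, Nucl. Phys. B 333, 66 (1990).
14. A. J. Buras, M. Misiak and J. Urban, arXiv:hep-ph/0005183.
15. S. Kränkl and A. Manashov, arXiv:1107.3718.
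16. B. A. Kniehl and O. L. Veretin, arXiv:2604.11461.
17. L. V. Lanin, V. P. Spiridonov and K. G. Chetyrkin, Yad. Fiz. 44, 1372 (1986).
18. V. Cirigliano, J. F. Donoghue, E. Golowich and K. Maltman, arXiv:hep-ph/0109113.
19. S. G. Gorishny, S. A. Larin and F. V. Tkachov, Phys. Lett. B 124, 217 (1983).
20. J. A. Gracey, arXiv:hep-ph/0007171.
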